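\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem*{rMain}{Theorem \ref{Main}}
\newtheorem*{rReed}{Corollary \ref{ReedAT}}
\newtheorem*{rSmall}{Theorem \ref{SmallClique}}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\AT}{\operatorname{AT}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\gain}{\operatorname{gain}}
\newcommand{\size}[1]{\left\Vert#1\right\Vert}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\eps}{\varepsilon}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}

\title{Reed's bound for the Alon--Tarsi number,\\ up to a polylogarithmic factor}
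\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that there is $c>0$ such that every graph with maximum degree $\Delta\ge2$ and clique number $\omega$ has Alon--Tarsi number at most $\Delta+1-\floor{c\min\{\Delta+1-\omega,\ \Delta/\ln^{30}\Delta\}}$. So Reed's theorem on $\omega$, $\Delta$ and $\chi$ extends to the Alon--Tarsi number when $\omega\ge\Delta+1-\Delta/\ln^{30}\Delta$, and it extends to all graphs with a polylogarithmic loss. For $K_r$-free graphs we save $\Omega_r(\Delta/\ln^2\Delta)$ colors, where earlier results give $\Omega_r(\ln\Delta)$. The main tool is a lemma that adds up savings in the graph polynomial over the parts of an optimal vertex partition.
\end{abstract}

\section{Introduction}

Write $\chi$, $\omega$, $\Delta$ and $\delta$ for the chromatic number, clique number, maximum degree and minimum degree of a graph. Greedy coloring gives $\chi\le\Delta+1$. In 1941, Brooks \cite{brooks} saved one color when $\Delta\ge3$ and $\omega\le\Delta$. In the late 1970s, Borodin and Kostochka \cite{BK}, Catlin \cite{catlin} and Lawrence \cite{lawrence} combined this with a partition theorem of Lov\'asz \cite{lovasz} to save $\floor{(\Delta+1)/(\omega+1)}$ colors when $\omega\ge3$. In 1998, Reed \cite{reed} found a constant $c>0$ such that every graph satisfies
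\begin{equation}\label{eq:reed}
\chi\le\Delta+1-\floor{c(\Delta+1-\omega)},
\end{equation}
and conjectured that $c=\frac12$ works. Delcourt and Postle \cite{DP} proved a bound of this form for the choice number $\ch$.

The \emph{graph polynomial} of $G$ is $P_G=\prod_{uv\in E(G)}(x_u-x_v)$, which is defined up to sign. By a \emph{monomial of} a polynomial we mean one with nonzero coefficient. The \emph{Alon--Tarsi number} $\AT(G)$ is the least $k$ such that $P_G$ has a monomial with all exponents less than $k$. Alon and Tarsi \cite{AT} proved that $\ch(G)\le\AT(G)$, and Schauz \cite{schauz} proved that $\AT(G)$ also bounds the online choice number $\ch_{OL}(G)$. The proofs of \eqref{eq:reed} begin with a random partial coloring. This gives no control over cancellation in $P_G$, so the following is a separate problem.

\begin{question}\label{Q}
Does \eqref{eq:reed} hold, for some $c>0$, with $\AT$ in place of $\chi$?
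\end{question}

Hladk\'y, Kr\'al' and Schauz \cite{HKS} proved Brooks' theorem for $\AT$. The larger savings that we know of in the literature need stronger hypotheses than a gap between $\omega$ and $\Delta$. Bradshaw and Zeng \cite{BZ} proved $\AT\le(1-\frac1{4\chi+1})\Delta+2$. Together with the recent bound $\chi=O_r(\Delta/\ln\Delta)$ for $K_r$-free graphs \cite{AKS}, this saves $\Omega_r(\ln\Delta)$ colors on such graphs. For girth at least five, the weak degeneracy bound of Bernshteyn and Lee \cite{BL} saves $\Omega(\sqrt\Delta)$ colors, by a result of Zhou, Zhu and Zhu \cite{ZZZ}.

We answer Question \ref{Q} affirmatively when $\Delta+1-\omega\le\Delta/\ln^{30}\Delta$. For smaller $\omega$ we come within a factor $O(\ln^{30}\Delta)$ of the required saving. We do not remove this factor, so the question remains open in that range. Table \ref{tab} compares the bounds.

\begin{rReed}
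There is $c>0$ such that every graph $G$ with $\Delta\ge2$ satisfies
\[\AT(G)\le\Delta+1-\floor{c\min\left\{\Delta+1-\omega,\ \frac{\Delta}{\ln^{30}\Delta}\right\}}.\]
\end{rReed}

We have not optimized the exponent $30$. When $\omega$ is small, a much shorter argument gives a better bound.

\begin{rSmall}
Every graph $G$ with $\Delta\ge1$ satisfies $\AT(G)\le\Delta+1-\floor{\Delta/(128L^2+32\omega)}$, where $L=\ceil{\log_2(\Delta+1)}$.
\end{rSmall}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
Hypothesis & Earlier & Here\\
\hline
girth at least $5$ & $\Omega(\sqrt\Delta)$ \cite{BL,ZZZ} & $\Omega(\Delta/\ln^2\Delta)$\\
$K_r$-free, $r$ fixed & $\Omega(\ln\Delta)$ \cite{BZ,AKS} & $\Omega(\Delta/\ln^2\Delta)$\\
$\omega\le0.99\Delta$ & $\Omega(1)$ \cite{HKS} & $\Omega(\Delta/\ln^{30}\Delta)$\\
$\Delta-\Delta/\ln^{30}\Delta\le\omega\le\Delta$ & $\Omega(1)$ \cite{HKS} & $\Omega(\Delta+1-\omega)$\\
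\hline
\end{tabular}
\caption{Lower bounds on $\Delta+1-\AT(G)$ for large $\Delta$. The last entry has the best possible order, since $\AT(G)\ge\omega$.}\label{tab}
\end{table}

Corollary \ref{ReedAT} comes from a structural statement. Its hypothesis is a uniform version of the AT-irreducibility of Kierstead and Rabern \cite{KR}.

\begin{defn}
Let $H$ be a loopless multigraph and $a\colon V(H)\to\mathbb R$. Then $H$ \emph{saves} $a$ if $P_H$ has a monomial $\prod_v x_v^{b(v)}$ with $b(v)\ge a(v)$ for all $v$. For a positive integer $s$, we call $H$ \emph{$s$-irreducible} if no nonempty induced subgraph of $H$ saves the constant function $s$.
\end{defn}

Replacing each $x_v$ by $1/x_v$ shows that the exponent vectors $b$ and $d_H-b$ have the same coefficient up to sign. Hence $\AT(G)\le\Delta+1-s$ if and only if $G$ saves $v\mapsto d_G(v)-\Delta+s$.

\begin{rMain}
There are constants $C$ and $\Delta_0$ with the following property. Let $\Delta\ge\Delta_0$ and $1\le s\le\Delta/(C\ln^{30}\Delta)$. If $G$ is an $s$-irreducible graph with all degrees between $3\Delta/4$ and $\Delta$, then $\omega(G)>\delta(G)-Cs$.
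\end{rMain}

The proof has three parts. First, an irreducible graph has no induced subgraph with an unusually large cut, since such a cut makes the graph polynomial too large on the unit torus. Second, in the absence of large cuts, the savings on the two sides of a maximum cut add up with only a small loss. So we may halve the degree repeatedly until Brooks' theorem suffices. Third, the halving could concentrate a large clique until it fills a whole neighborhood. We prevent this by doubling a few edges inside large cliques, which is affordable because these cliques hardly overlap in an irreducible graph.

\section{Critical graphs are irreducible}

Multigraphs have no loops, and their degrees count edges with multiplicity. A \emph{graph} is simple. A \emph{clique} is a set of pairwise adjacent vertices. A \emph{double clique} is a set in which every two vertices are joined by exactly two edges. We write $|H|$ for the number of vertices of $H$, $\size{A}$ for the number of edges inside a vertex set $A$, and $\size{A,B}$ for the number of edges between $A$ and $B$.

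The first lemma is the polynomial form of \cite[Lemma 2.4]{KR}.

\begin{lem}\label{Cut}
Let $X\subseteq V(H)$. If $H[X]$ saves $a$ and $H-X$ saves $v\mapsto a(v)-\size{v,X}$, then $H$ saves $a$.
\end{lem}
\begin{proof}
The part of $P_H$ of least total degree in the variables of $X$ is equal to $\pm P_{H[X]}P_{H-X}\prod_{v\notin X}x_v^{\size{v,X}}$.
\end{proof}

\begin{lem}\label{Minimal}
Let $0<\eps\le1$ and $x\in\mathbb R$. In a class of multigraphs closed under induced subgraphs, let $H$ have the fewest vertices among those that do not save $a_H(v)=\eps(d_H(v)-x)$. Then $\delta(H)>x$, and $H$ is $s$-irreducible for every positive integer $s\ge\eps(\Delta(H)-x)$.
\end{lem}
\begin{proof}
For nonempty $X\subseteq V(H)$, the multigraph $H-X$ saves $a_{H-X}$, and $a_{H-X}(v)\ge a_H(v)-\size{v,X}$. By Lemma \ref{Cut}, $H[X]$ does not save $a_H$. Since $a_H\le s$, this gives irreducibility. Taking $X=\{v\}$ gives $a_H(v)>0$.
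\end{proof}

We need three more standard facts.

\begin{lem}\label{Basic}
\leavevmode
\begin{enumerate}
\item If $H+F$ is obtained by adding a set $F$ of edges to $H$ and saves $a$, then $H$ saves $a-d_F$.
\item Every double clique in an $s$-irreducible multigraph has at most $s$ vertices.
\item A nonempty $1$-irreducible multigraph $H$ is simple and has a vertex of degree at most $\max\{\omega(H)-1,2\}$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), each monomial of $P_HP_F$ is the product of a monomial of $P_H$ and a monomial of $P_F$.

For (2), take a double clique with $m$ vertices. On the unit torus its polynomial equals $\pm\prod_v x_v^{m-1}\prod_{uv}|x_u-x_v|^2$. The last product has positive mean, so the double clique saves $m-1$.

For (3), two vertices joined by at least two edges save $1$, so $H$ is simple. By \cite{HKS}, a connected graph saves $1$ unless each of its blocks is complete or an odd cycle. So a non-separating vertex in an endblock of $H$ has the required degree.
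\end{proof}

For disjoint vertex sets $A$ and $B$, put $\gain(A,B)=\size{A,B}-\size A-\size B$.

\begin{lem}\label{Gain}
If $H$ is $s$-irreducible and $\Delta(H)\le d$, then all disjoint $A,B\subseteq V(H)$ satisfy
\[\gain(A,B)\le4s\ln(d+1)\,(|A|+|B|).\]
\end{lem}
\begin{proof}
We first show by induction on $|H'|$ that, for each induced subgraph $H'$, the coefficients of $P_{H'}$ have absolute value at most $(d+1)^{(s-1)|H'|}$. In any monomial of $P_{H'}$, some $x_v$ has exponent $b\le s-1$. Expand the factors containing $x_v$. The coefficient of this monomial is then a signed sum of at most $\binom{d_{H'}(v)}{b}\le(d+1)^{s-1}$ coefficients of $P_{H'-v}$, which completes the induction. As $P_{H'}$ has at most $(d+1)^{|H'|}$ monomials, $|P_{H'}|\le(d+1)^{s|H'|}$ on the unit torus.

Now take $H'=H[A\cup B]$. Put $x_v=e^{i\alpha_v}$, where the $\alpha_v$ are independent with density $(1+\sigma_v\cos\alpha)/2\pi$. Here $\sigma_v=1$ on $A$ and $\sigma_v=-1$ on $B$. The Fourier series $\ln|1-e^{i\alpha}|=-\sum_{n\ge1}\cos(n\alpha)/n$ gives $\mathbb E\ln|x_u-x_v|=-\sigma_u\sigma_v/4$. Therefore $\gain(A,B)/4=\mathbb E\ln|P_{H'}|\le s|H'|\ln(d+1)$.
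\end{proof}

\section{Adding savings across a partition}

Let $J$ be a finite set of colors and $w\colon V(H)\times J\to\{0,1,2,\ldots\}$. A map $\pi\colon V(H)\to J$, not necessarily a proper coloring, is \emph{allowed} if $w(v,\pi(v))\ge1$ for all $v$. Let $m(\pi)$ be its number of monochromatic edges, and put
\[E(\pi)=m(\pi)-\sum_v\bigl(w(v,\pi(v))-1\bigr).\]

The next lemma rests on the interpolation formula behind the Combinatorial Nullstellensatz; see Karasev and Petrov \cite{KP}. It is modeled on two known results: Lov\'asz's theorem on minimum partitions \cite{lovasz}, and the link between unique list colorings and the graph polynomial found by Akbari, Mirrokni and Sadjad \cite{AMS}.

\begin{lem}\label{Partition}
Suppose $\pi$ is the unique allowed map minimizing $E$, and each color class of $\pi$ induces a subgraph that saves $v\mapsto w(v,\pi(v))-1$. Then $H$ saves $v\mapsto\sum_{j\in J}w(v,j)-1$.
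\end{lem}
\begin{proof}
For a polynomial $P$ and a family $S=(S_v)$ of nonempty finite sets of reals, put
\[[P;S]=\sum_{x\in\prod_vS_v}\frac{P(x)}{\prod_v\prod_{y\in S_v\setminus\{x_v\}}(x_v-y)}.\]
This iterated divided difference sends $\prod_v x_v^{b(v)}$ to $\prod_vh_{b(v)-|S_v|+1}(S_v)$. Here $h_n$ is the complete homogeneous symmetric polynomial, and $h_n=0$ for $n<0$. So if $[P;S]\ne0$, then $P$ has a monomial with $b(v)\ge|S_v|-1$ for all $v$. Conversely, if $P$ has such a monomial, then $[P;S]$ is a nonzero polynomial in the elements of the sets $S_v$. To see this, set all but one element of each $S_v$ to zero in the expression by the $h_n$.

Hence we can choose sets $T_{v,j}\subset\mathbb R$ of size $w(v,j)$ such that $[P_{H[\pi^{-1}(j)]};T_{\cdot,j}]\ne0$ for each $j$. Choose distinct reals $\zeta_j$. For small $t>0$, let $S_v$ be the disjoint union $\bigcup_j(\zeta_j+tT_{v,j})$.

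Each term of $[P_H;S]$ determines an allowed map $\pi'$, by $x_v\in\zeta_{\pi'(v)}+tT_{v,\pi'(v)}$. Each monochromatic edge contributes a factor $t$ to the numerator. Each vertex $v$ contributes $w(v,\pi'(v))-1$ factors $t$ to the denominator. All remaining factors have the form $\zeta_i-\zeta_j+O(t)$ with $i\ne j$. So the terms belonging to $\pi'$ sum to
\[t^{E(\pi')}\Bigl(C_{\pi'}\prod_j[P_{H[\pi'^{-1}(j)]};T_{\cdot,j}]+O(t)\Bigr),\qquad C_{\pi'}\ne0.\]
As $t\to0$, the contribution of $\pi$ dominates. Thus $[P_H;S]\ne0$ for small $t$.
\end{proof}

\begin{lem}\label{Halving}
Let $0<\eps\le1$. Suppose $\gain(A,B)\le\lambda(|A|+|B|)$ for all disjoint $A,B\subseteq V(H)$. Let $(V_1,V_2)$ be a maximum cut of $H$. If each $H[V_i]$ saves $v\mapsto\eps(d_{H[V_i]}(v)-x)$, then $H$ saves $v\mapsto\eps(d_H(v)-2x-2\lambda)$.
\end{lem}
\begin{proof}
Let $\pi(v)=i$ on $V_i$. For $v\in V_i$, put $o(v)=d_{H[V_i]}(v)$ and $g(v)=d_H(v)-2o(v)$, and put
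\[a(v)=\eps(d_H(v)-2x-2\lambda),\qquad b(v)=\max\{0,\ceil{\eps(o(v)-x)}\}.\]
Then $H[V_i]$ saves $b$. Set $w(v,i)=b(v)+1$ and $w(v,3-i)=\max\{0,\ceil{a(v)}-b(v)\}$. By Lemma \ref{Partition}, it suffices to show that $\pi$ is the unique allowed map minimizing $E$.

Let $\pi'$ be allowed and differ from $\pi$ exactly on $S\ne\emptyset$. Put $\ell=m(\pi')-m(\pi)$, which is nonnegative since the cut is maximum. Counting the edges that leave $S$ gives
\[\sum_{v\in S}g(v)=\ell+2\gain(S\cap V_1,S\cap V_2)\le\ell+2\lambda|S|.\]
For $v\in S$ we have $w(v,\pi'(v))\ge1$, so
\[w(v,\pi(v))-w(v,\pi'(v))=2b(v)+1-\ceil{a(v)}>2b(v)-a(v)\ge\eps(2\lambda-g(v)).\]
Summing over $S$, we get $E(\pi')-E(\pi)>\ell-\eps\ell\ge0$.
\end{proof}

This already handles graphs with small cliques.

\begin{thm}\label{SmallClique}
Every graph $G$ with $\Delta\ge1$ satisfies $\AT(G)\le\Delta+1-\floor{\Delta/(128L^2+32\omega)}$, where $L=\ceil{\log_2(\Delta+1)}$.
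\end{thm}
\begin{proof}
Put $\eps=1/(64L^2+16\omega)$. We may assume $\eps\Delta>1$. Put $d_j=\Delta/2^j$ and $\theta_j=\frac12-\frac j{4L}$. Let $n$ be least with $\eps d_n\le1$. Then $1\le n\le L$ and $d_n>1/(2\eps)$.

We show by downward induction on $j\le n$ that every graph $H$ with $\Delta(H)\le d_j$ and $\omega(H)\le\omega$ saves $v\mapsto\eps(d_H(v)-\theta_jd_j)$. Let $H$ be a smallest counterexample. By Lemma \ref{Minimal}, $\delta(H)>\theta_jd_j$ and $H$ is $\ceil{\eps d_j}$-irreducible. If $j=n$, then $\delta(H)>d_n/4>2\omega$, contrary to Lemma \ref{Basic}(3).

So $j<n$, and $\ceil{\eps d_j}\le2\eps d_j$. By Lemma \ref{Gain}, we may take $\lambda=8\eps Ld_j$ in Lemma \ref{Halving}. Both sides of a maximum cut have maximum degree at most $d_{j+1}$, so by induction we may take $x=\theta_{j+1}d_{j+1}$. Since $2x+2\lambda\le\theta_{j+1}d_j+d_j/(4L)=\theta_jd_j$, we have a contradiction.

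The case $j=0$ shows that $G$ saves $\eps(d_G(v)-\Delta/2)$, which is at least $d_G(v)-\Delta+\eps\Delta/2$.
\end{proof}

\section{Large cliques in irreducible graphs}\label{sec:cliques}

Throughout this section, $\Lambda_0$ is a sufficiently large absolute integer, $\Lambda\ge\Lambda_0$ and $s\ge1$ are integers, and $d\ge3$ is a real number with
\begin{equation}\label{eq:standing}
d\ge\Lambda^9s\ln d.
\end{equation}
We put
\[k=\Lambda^2s,\qquad r=\Lambda^5s,\qquad\tau=\Lambda^7s,\qquad h=d/\Lambda^3,\qquad D=d/\Lambda.\]
In particular, $r\le h/\Lambda$ and $\tau\le D/\Lambda$. A multigraph is \emph{nearly simple} if its edge multiplicities are at most $2$ and each vertex is joined by a double edge to at most $\Lambda s$ others.

We use the following tools; see \cite{MR} for the first two.
\begin{itemize}
\item The Local Lemma: if each of finitely many events has probability at most $p$ and is mutually independent of all but at most $q$ others, and $ep(q+1)\le1$, then all can be avoided.
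\item Chernoff's bounds: a sum $X$ of independent indicators with mean $\mu$ satisfies $\Pr(X\le\mu/2)\le e^{-\mu/8}$, and $\Pr(X\ge t)\le2^{-t}$ for $t\ge6\mu$.
\item Haxell's theorem \cite{haxell}: if a graph has maximum degree at most $m/3$ and its vertices are partitioned into sets of size at most $m$, then it has a proper $m$-coloring that is injective on each set.
\end{itemize}

We begin with a reducible configuration. As in Reed's argument \cite{reed}, it exploits vertices outside a clique that share their colors with vertices inside it.

\begin{lem}\label{Config}
Let $H$ be nearly simple. Let $Y,A_1,Z_1,\ldots,A_q,Z_q$ be disjoint vertex sets with each $A_i\cup Z_i$ a clique. Put $A=\bigcup A_i$ and $Z=\bigcup Z_i$. Let $\Gamma$ be a simple bipartite subgraph of $H$ with sides $A$ and $Y$, and let $\varphi$ be a proper coloring of $H[Y\cup Z]$ with $M\ge s$ colors. Suppose that:
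\begin{enumerate}
\item each $Z_i$ has exactly one vertex of each color, and $|A_i|\ge k$; and
\item $d_\Gamma(y)\ge k$ for each $y\in Y$; and
\item each $u\in A$ has $d_\Gamma(u)\le\tau$, and its neighbors in $\Gamma$ have at least $s$ colors.
\end{enumerate}
Then for some $X\supseteq Y\cup Z$, the subgraph $H[X]$ saves the function equal to $|A_i|/3$ on each $Z_i$ and to $s$ elsewhere.
\end{lem}
\begin{proof}
The edges of multiplicity one in $A_i$ form a graph with minimum degree at least $|A_i|-1-\Lambda s\ge|A_i|/2$. By Dirac's theorem it has a Hamilton cycle. Split this cycle into $p_i\ge|A_i|/3$ vertex-disjoint paths with two or three vertices each.

In each path, \emph{mark} one vertex, uniformly and independently. For each $y\in Y$, fix $\ceil{k/3}$ of its $\Gamma$-neighbors on distinct paths. The probability that fewer than $s$ of them are marked is at most $e^{-k/72}$. This event shares a path with at most $2k\tau\le2k^5$ other such events. Since $k\ge\Lambda_0^2$, the Local Lemma lets us assume that each $y$ has at least $s$ marked neighbors.

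Give each marked vertex a \emph{partner} adjacent to it on its path. Let $Q_i$ consist of $Z_i$ and the $p_i$ resulting pairs in $A_i$, and put $X=Y\cup\bigcup Q_i$. Extend $\varphi$ to a map $\pi$ on $X$ by giving each pair its own new color. Let $w(v,\pi(v))$ be $2$ if $v$ is marked, and $1$ otherwise. Give $v$ weight $1$ on the following further colors, and weight $0$ on all the rest:
\begin{itemize}
\item for $v$ marked, the $M$ colors of $\varphi$;
\item for $v\in Y$, the colors of its marked neighbors;
\item for $v$ a partner, the colors of its neighbors in $Y$;
\item for $v\in Z_i$, the colors of the $p_i$ pairs in $Q_i$.
\end{itemize}
Each color class of $\pi$ is independent or a single edge, so it saves $w(v,\pi(v))-1$. Also $E(\pi)=0$. By Lemma \ref{Partition}, it remains to show that an allowed $\pi'$ with $E(\pi')\le0$ equals $\pi$.

The $M+2p_i$ vertices of the clique $Q_i$ can use only $M+p_i$ colors. So $\pi'$ has at least $p_i$ monochromatic edges in $Q_i$, and more if it uses some color three times there. On the other hand, $E(\pi')$ is $m(\pi')$ minus the number of marked vertices that keep their color, and there are $\sum p_i$ marked vertices. Thus every marked vertex keeps its color, no color appears three times on any $Q_i$, and every monochromatic edge lies inside some $Q_i$.

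Now each $y\in Y$ keeps its color, since its other colors appear on marked neighbors. Next each partner keeps its color, since its other colors appear on neighbors in $Y$. Finally each vertex of $Z_i$ keeps its color, since its other colors already appear twice on $Q_i$.
\end{proof}

\emph{For the rest of this section, $H$ is nearly simple and $s$-irreducible, and $\Delta(H)\le d$.} A vertex is \emph{heavy} for a set if it has at least $h$ neighbors in that set. A clique $Q$ is \emph{locally maximum} if there is no larger clique $Q'$ with $|Q\setminus Q'|\le r$.

\begin{lem}\label{Heavy}
If $Q$ is a locally maximum clique, then fewer than $r$ vertices outside $Q$ are heavy for $Q$.
\end{lem}
\begin{proof}
Suppose $Y_0$ is a set of $r$ such vertices, and put $\nu=\ceil{r/4}$. Take a maximal family of disjoint nonadjacent pairs $(y,z)$ with $y\in Y_0$ and $z\in Q$. Say it has $\nu_1$ pairs. If $\nu_1\ge\nu$, keep $\nu$ of the pairs, and let $Q_1$ be $Q$ without the vertices of the kept pairs.

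Otherwise, let $Y_1$ and $Q_1$ be the unpaired vertices of $Y_0$ and $Q$. Then $Y_1$ is complete to $Q_1$. Take a maximal family of disjoint nonadjacent pairs $(y,z)$ inside $Y_1$, say with $\nu_2$ pairs. The vertices of $Y_1\cup Q_1$ that remain unpaired form a clique of size $|Q|+r-2\nu_1-2\nu_2$, which misses only $\nu_1$ vertices of $Q$. So $\nu_1+\nu_2\ge r/2$, and hence $\nu_2\ge\nu$. Keep $\nu$ of these pairs.

In both cases, let $Y$ and $Z$ be the sets of first and second vertices of the kept pairs. Then $Z$ is complete to $Q_1$, and each $y\in Y$ has at least $h-r\ge h/2$ neighbors in $Q_1$. In the simple bipartite graph between $Y$ and $Q_1$, repeatedly delete vertices of $Q_1$ of degree less than $s$ and vertices of $Y$ of degree less than $h/4$. Since $rh=\Lambda^2sd$, this removes at most $s(d+1)+\nu h/4<\nu h/2$ edges. So a nonempty graph $\Gamma$ remains, with sides $A\subseteq Q_1$ and $Y'\subseteq Y$, and $|A|\ge h/4\ge k$.

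Let $F$ be the set of nonedges inside $Z$. Give each kept pair its own color. Lemma \ref{Config} applies to $H+F$ with the sets $Y',A,Z$. It gives an induced subgraph that saves $h/12\ge s+r$ on $Z$ and $s$ elsewhere. By Lemma \ref{Basic}(1), the same vertex set saves $s$ in $H$, a contradiction.
\end{proof}

\begin{lem}\label{Light}
Let $\RR$ be a nonempty family of cliques with sizes between $D/2$ and $2D$, such that each vertex lies in at most $3\Lambda$ of them. Let $Y\subseteq V(H)$ satisfy $|Y|\le20\sum_{R\in\RR}|R|$. Then for some $R\in\RR$ and $u\in R$, fewer than $\tau$ neighbors of $u$ in $Y$ fail to be heavy for $R$.
\end{lem}
\begin{proof}
Suppose not. We will find the configuration of Lemma \ref{Config}. Put $n=\sum_{R\in\RR}|R|$. Split each $R$ into sets $R^+$ and $R^-$ of sizes $\ceil{|R|/2}$ and $\floor{|R|/2}$. For each $u\in R^+$, fix $\tau$ neighbors $y\in Y$ that are not heavy for $R$, and call each $(R,u,y)$ a \emph{triple}. There are at least $\tau n/2$ triples. In each triple $y\notin R$, since the vertices of $R$ are heavy for $R$.

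\medskip\noindent{\bf Step 1.} {\it Separating the cliques.}
The \emph{objects} are the cliques of $\RR$ and the singletons $\{y\}$ with $y\in Y$. Each vertex lies in at most $4\Lambda$ objects. Select each object independently with probability $p=\Lambda^{-4}$, and put $T=d/\Lambda^2$. A vertex of a selected object is \emph{clean} if it lies in no other selected object and has at most $T$ neighbors in the other selected objects. A triple $(R,u,y)$ is \emph{clean} if $R$ and $\{y\}$ are selected, $u$ and $y$ are clean, and at least half of $R^-$ is clean.

Condition on $R$ and $\{y\}$ being selected. A vertex of $R\cup\{y\}$ lies in a second selected object with probability at most $4\Lambda p$. Its expected number of neighbors in other selected objects is at most $h+4\Lambda pd=5T/\Lambda$. By Markov's inequality, it fails to be clean with probability at most $6/\Lambda$. Applying Markov's inequality again to $R^-$, we see that the triple is clean with conditional probability at least $1-24/\Lambda\ge\frac12$.

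So the expected number of clean triples is at least $p^2\tau n/4$. The total size $W$ of the selected objects has expectation at most $21pn$. Since $p\tau/84>2k$, we can fix an outcome with more than $2kW$ clean triples.

Form a bipartite graph with an edge $uy$ for each clean triple $(R,u,y)$. A clean vertex lies in just one selected object, so the two sides are disjoint and distinct triples give distinct edges. Repeatedly delete a vertex of degree less than $k$, or delete all remaining vertices of some $R^+$ if there are fewer than $k$ of them. A deletion of the second kind removes at most $k\tau\le k|R|$ edges. So at most $2kW$ edges are removed in all, and a nonempty graph $\Gamma$ remains.

Let $Y'$ be the side of $\Gamma$ in $Y$. Let $R_1,\ldots,R_q$ be the selected cliques that meet its other side, in the sets $A_1,\ldots,A_q$. Then $\delta(\Gamma)\ge k$, each $|A_i|\ge k$, and the vertices of each $A_i$ have degree at most $\tau$ in $\Gamma$. Let $B_i$ be the set of clean vertices in $R_i^-$, so $|B_i|\ge D/10$.

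\medskip\noindent{\bf Step 2.} {\it Coloring.}
Put $U=Y'\cup\bigcup B_i$. Call two adjacent vertices of $U$ \emph{external neighbors} unless they lie in the same $B_i$. Each vertex of $U$ has at most $T$ external neighbors. Put $m=\ceil{30\ln d}$ and $t=\floor{D/(20m)}$. By \eqref{eq:standing}, $t\ge D/(40m)\ge\max\{e^2s,\sqrt d\}$.

Place each vertex of $U$ in one of $t$ \emph{layers}, uniformly and independently. For each $u\in\bigcup A_i$, fix $k$ of its $\Gamma$-neighbors. We want to avoid the following events:
\begin{enumerate}
\item[(a)] a given $B_i$ has fewer than $m$ vertices in a given layer;
\item[(b)] a given vertex of $U$ has more than $m/3$ external neighbors in a given layer;
\item[(c)] the $k$ fixed neighbors of a given $u$ meet fewer than $s$ layers.
\end{enumerate}
The mean is at least $2m$ in (a), and at most $40m/\Lambda$ in (b). So Chernoff's bounds give probabilities at most $d^{-5}$. An event of type (c) has probability at most
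\[\binom ts\Bigl(\frac st\Bigr)^k\le\Bigl(\frac{es}t\Bigr)^{k-s}\le\Bigl(\frac{es}t\Bigr)^{20s}\le\Bigl(\frac et\Bigr)^{20}\le d^{-5}.\]
Here we used that $(ex/t)^x$ decreases for $1\le x\le t/e^2$. Each event depends on the layers of at most $d$ vertices, and each vertex affects at most $t+dt+d\le d^2$ events. By the Local Lemma, all the events can be avoided.

Let $Z_i$ consist of $m$ vertices of $B_i$ from each layer. Within each layer, apply Haxell's theorem to the graph of external neighbors on $Y'\cup\bigcup Z_i$. The parts are the intersections of the layer with the $Z_i$, and the singletons of $Y'$. Use disjoint sets of $m$ colors on different layers. We obtain a proper coloring of $H[Y'\cup\bigcup Z_i]$ with $mt$ colors, in which each $Z_i$ has each color exactly once. By (c), the $\Gamma$-neighbors of each $u\in\bigcup A_i$ have at least $s$ colors. As $|A_i|/3\ge s$, Lemma \ref{Config} contradicts the irreducibility of $H$.
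\end{proof}

Fix a maximal family $\QQ$ of locally maximum cliques of size at least $D$ such that any two share fewer than $h$ vertices.

\begin{lem}\label{Structure}
\leavevmode
\begin{enumerate}
\item Each vertex lies in fewer than $3\Lambda$ members of $\QQ$.
\item For each clique $C$ with $|C|\ge D$, there is $Q\in\QQ$ with $|C\setminus Q|<r$.
\item Given sets $R_Q\subseteq Q$ with $|R_Q|\le2D$ for $Q\in\QQ$, there are pairwise disjoint sets $C_Q\subseteq R_Q$ with $|R_Q\setminus C_Q|<D/2$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), the union of $3\Lambda$ members has at least $3\Lambda D-\binom{3\Lambda}2h>d+1$ vertices. So it cannot lie in a closed neighborhood.

For (2), it suffices to find $Q\in\QQ$ with $|C\cap Q|\ge h$. Then every vertex of $C\setminus Q$ is heavy for $Q$, and Lemma \ref{Heavy} applies. We use downward induction on $|C|$. If $C$ is locally maximum, then $Q$ exists by the maximality of $\QQ$. Otherwise, some larger clique $C'$ has $|C\setminus C'|\le r$. By induction, $|C'\setminus Q|<r$ for some $Q\in\QQ$, and so $|C\cap Q|\ge D-2r\ge h$.

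For (3), start with $U=V(H)$, $\QQ'=\QQ$ and all $C_Q$ empty. Repeat the following two operations for as long as possible. If some $v\in U$ lies in at most one $R_Q$ with $Q\in\QQ'$, remove $v$ from $U$, and add it to that $C_Q$ if there is one. If $|R_Q\cap U|<D/2$ for some $Q\in\QQ'$, remove $Q$ from $\QQ'$. At the moment $Q$ is removed, $C_Q=R_Q\setminus U$. So we are done if $\QQ'$ becomes empty.

Otherwise, the cliques $R_Q\cap U$ with $Q\in\QQ'$ have sizes between $D/2$ and $2D$, and each vertex of $U$ lies in at least two of them. A vertex $u\in R_Q\cap U$ therefore has at least $D/2-h$ neighbors in $U\setminus Q$. By Lemma \ref{Heavy}, at least $D/2-h-r\ge\tau$ of them are not heavy for $Q$. This contradicts Lemma \ref{Light} with $Y=U$.
\end{proof}

\begin{lem}\label{BigClique}
Suppose also that $H$ is a nonempty graph with $\delta(H)\ge d/4$. Suppose that each nonempty induced subgraph with clique number less than $D$ has a vertex of degree at most $\delta(H)/3$. Then $\omega(H)>\delta(H)-2\tau$.
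\end{lem}
\begin{proof}
Put $W=\bigcup\QQ$ and $N=V(H)\setminus W$. By Lemma \ref{Structure}(2), every clique in $N$ has fewer than $D$ vertices, so $\size N\le\delta(H)|N|/3$. Hence
\[d|W|\ge\size{N,W}\ge\delta(H)|N|/3\ge d|N|/12,\]
and $|H|\le13|W|$. Split each $Q\in\QQ$ into cliques with sizes between $D/2$ and $2D$, and apply Lemma \ref{Light} to these with $Y=V(H)$. Some $u\in Q\in\QQ$ has fewer than $\tau$ neighbors that are not heavy for $Q$. By Lemma \ref{Heavy}, $u$ has fewer than $\tau+r\le2\tau$ neighbors outside $Q$. Thus $|Q|>\delta(H)-2\tau$.
\end{proof}

\section{Main theorem: irreducible graphs have large cliques}

We now repeat the halving argument from Theorem \ref{SmallClique}, doubling some edges before each step. At the last step, an irreducible multigraph has no double edges, and this will force its cliques to be small.

\begin{lem}\label{Recursion}
Let $\Delta$ be sufficiently large, $L=\ceil{2\ln\Delta}$ and $\eps=L^{-30}$. Every graph $G$ with $\Delta(G)\le\Delta$ and $\omega(G)\le2\Delta/L^3$ saves $v\mapsto\eps(d_G(v)-\Delta/24)$.
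\end{lem}
\begin{proof}
Put $\Lambda=L^3$, $K=400L^{28}$ and $d_0=\Delta$, and define
\[f_j=\frac{\eps d_j}{200L},\qquad d_{j+1}=\frac{d_j+f_j}2,\qquad\theta_j=\frac1{24}-\frac j{48L}.\]
Let $n$ be least with $\eps d_n\le1$. Then $1\le n\le L$ and $d_n>L^{30}/2$. Call a multigraph $H$ \emph{$j$-admissible} if:
\begin{enumerate}
\item $\Delta(H)\le d_j$, and all edge multiplicities are at most $2$; and
\item there are $j$ partitions of $V(H)$ into double cliques such that each double edge lies within a part of one of them; and
\item for each clique, some $jK$ or fewer double cliques cover all but at most $2d_j/\Lambda$ of its vertices.
\end{enumerate}
Single vertices count as double cliques. These properties pass to induced subgraphs, and $G$ is $0$-admissible. We show by downward induction on $j\le n$ that every $j$-admissible $H$ saves $v\mapsto\eps(d_H(v)-\theta_jd_j)$.

Let $H$ be a smallest counterexample. Write $d=d_j$, $f=f_j$ and $s=\ceil{\eps d}$. By Lemma \ref{Minimal}, $H$ is $s$-irreducible and $\delta(H)>\theta_jd\ge d/48$.

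\medskip\noindent{\bf Case 1.} {\it $j=n$.}
Here $s=1$, so $H$ is simple by Lemma \ref{Basic}(3). Then (3) gives $\omega(H)\le LK+2d/\Lambda\le d/48$. Since also $d/48\ge2$, this contradicts Lemma \ref{Basic}(3).

\medskip\noindent{\bf Case 2.} {\it $j<n$.}
Here $s\le2\eps d$, so \eqref{eq:standing} holds. By (2) and Lemma \ref{Basic}(2), each vertex is joined by a double edge to at most $js\le\Lambda s$ others. So $H$ is nearly simple, and Section \ref{sec:cliques} applies with $D=d/\Lambda$.

For $Q\in\QQ$, let $R_Q$ be the set of at most $2D$ vertices of $Q$ left uncovered in (3). Take disjoint sets $C_Q$ as in Lemma \ref{Structure}(3). Split each $C_Q$ into at most $K$ parts of size at most $\ceil{2D/K}$. Let $F$ contain a parallel copy of each edge of multiplicity one that lies within a part. Then $\Delta(F)\le2D/K=f$, and each part is a double clique of $H+F$.

We claim that both sides of a maximum cut of $H+F$ induce $(j+1)$-admissible multigraphs. Their degrees are at most $(d+f)/2=d_{j+1}$, which gives (1). The new parts, together with singletons, form one further partition for (2). For (3), note that $2d_{j+1}/\Lambda\ge D$, so we need only consider a clique $C$ with $|C|\ge D$. By Lemma \ref{Structure}(2), $|C\setminus Q|<r$ for some $Q\in\QQ$. The double cliques covering $Q\setminus R_Q$ and the parts of $C_Q$ number at most $(j+1)K$. They cover all but at most $r+D/2\le D$ vertices of $C$. This proves the claim.

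By Lemma \ref{Gain} applied to $H$, the multigraph $H+F$ satisfies the hypothesis of Lemma \ref{Halving} with $\lambda=9\eps Ld\ge4s\ln(d+1)+f/2$. By induction, we may take $x=\theta_{j+1}d_{j+1}$ there. So $H+F$ saves $\eps(d_H(v)-\theta_{j+1}d-f-18\eps Ld)$. By Lemma \ref{Basic}(1), $H$ saves
\[\eps\bigl(d_H(v)-\theta_{j+1}d-f-18\eps Ld-f/\eps\bigr).\]
Since $f+18\eps Ld+f/\eps\le d/(48L)=(\theta_j-\theta_{j+1})d$, this is a contradiction.
\end{proof}

\begin{thm}\label{Main}
There are constants $C$ and $\Delta_0$ with the following property. Let $\Delta\ge\Delta_0$ and $1\le s\le\Delta/(C\ln^{30}\Delta)$. If $G$ is an $s$-irreducible graph with all degrees between $3\Delta/4$ and $\Delta$, then $\omega(G)>\delta(G)-Cs$.
\end{thm}
\begin{proof}
Put $C=\max\{24\cdot3^{30},2\Lambda_0^7\}$ and $L=\ceil{2\ln\Delta}$, so that $s\le\Delta/(24L^{30})$. We apply Lemma \ref{BigClique} twice, each time with $d=\Delta$. For large $\Delta$, condition \eqref{eq:standing} holds both for $\Lambda=L^3$ and for $\Lambda=\Lambda_0$.

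By Lemma \ref{Recursion}, an induced subgraph of $G$ with clique number less than $\Delta/L^3$ and minimum degree greater than $\Delta/12$ would save $s$. So every nonempty induced subgraph with clique number less than $\Delta/L^3$ has a vertex of degree at most $\Delta/12$.

Let $H$ be any nonempty induced subgraph of $G$ with $\delta(H)>\Delta/4$. Lemma \ref{BigClique} with $\Lambda=L^3$ gives $\omega(H)>\Delta/4-2L^{21}s\ge\Delta/\Lambda_0$.

Consequently, every nonempty induced subgraph of $G$ with clique number less than $\Delta/\Lambda_0$ has a vertex of degree at most $\Delta/4\le\delta(G)/3$. Lemma \ref{BigClique} with $\Lambda=\Lambda_0$ now gives $\omega(G)>\delta(G)-2\Lambda_0^7s$.
\end{proof}

\section{Corollaries: graphs without large cliques save many colors}

\begin{cor}\label{ReedAT}
There is $c>0$ such that every graph $G$ with $\Delta\ge2$ satisfies
\[\AT(G)\le\Delta+1-\floor{c\min\left\{\Delta+1-\omega,\ \frac{\Delta}{\ln^{30}\Delta}\right\}}.\]
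\end{cor}
\begin{proof}
Take $C$ and $\Delta_0$ from Theorem \ref{Main}, and put $c=1/(C+\Delta_0+2)$. Let $s$ be the integer part in the statement. We may assume $s\ge1$, and then $\Delta\ge\Delta_0$.

Suppose $G$ does not save $v\mapsto d_G(v)-\Delta+s$. Let $H$ be a smallest induced subgraph of $G$ that does not save $v\mapsto d_H(v)-\Delta+s$. By Lemma \ref{Minimal}, $H$ is $s$-irreducible and $\delta(H)\ge\Delta+1-s\ge3\Delta/4$. Theorem \ref{Main} gives $\omega\ge\omega(H)>\Delta+1-(C+1)s$. This contradicts $s\le c(\Delta+1-\omega)$.
\end{proof}

The next two statements follow at once, using $\ch\le\ch_{OL}\le\AT$ for the first.

\begin{cor}
If $\Delta\ge2$ and $\omega\ge\Delta+1-\Delta/\ln^{30}\Delta$, then
\[\ch(G)\le\ch_{OL}(G)\le\AT(G)\le\ceil{(1-c)(\Delta+1)+c\omega}.\]
\end{cor}

\begin{cor}
If $\Delta\ge2$ and $\AT(G)>\Delta+1-t$ for an integer $t$ with $1\le t\le c\Delta/\ln^{30}\Delta$, then $G$ has a clique with more than $\Delta+1-t/c$ vertices.
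\end{cor}

The obstacle to a full answer to Question \ref{Q} is the term $2\lambda$ in Lemma \ref{Halving}. It is lost at each of the roughly $\log_2\Delta$ halvings, whereas Lemma \ref{Gain} turns a large cut into savings at only one of them.

\begin{thebibliography}{99}
\bibitem{AMS} S.~Akbari, V.\,S.~Mirrokni and B.\,S.~Sadjad, \emph{A relation between choosability and uniquely list colorability}, J. Combin. Theory Ser. B \textbf{96} (2006), 577--583.
\bibitem{AT} N.~Alon and M.~Tarsi, \emph{Colorings and orientations of graphs}, Combinatorica \textbf{12} (1992), 125--134.
\bibitem{BL} A.~Bernshteyn and E.~Lee, \emph{Weak degeneracy of graphs}, arXiv:2111.05908.
\bibitem{BK} O.\,V.~Borodin and A.\,V.~Kostochka, \emph{On an upper bound of a graph's chromatic number, depending on the graph's degree and density}, J. Combin. Theory Ser. B \textbf{23} (1977), 247--250.
\bibitem{BZ} P.~Bradshaw and J.\,A.~Zeng, \emph{Paintability of $r$-chromatic graphs}, arXiv:2403.11888.
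\bibitem{brooks} R.\,L.~Brooks, \emph{On colouring the nodes of a network}, Proc. Cambridge Philos. Soc. \textbf{37} (1941), 194--197.
\bibitem{catlin} P.\,A.~Catlin, \emph{A bound on the chromatic number of a graph}, Discrete Math. \textbf{22} (1978), 81--83.
\bibitem{DP} M.~Delcourt and L.~Postle, \emph{On the list coloring version of Reed's conjecture}, Electron. Notes Discrete Math. \textbf{61} (2017), 343--349.
\bibitem{haxell} P.\,E.~Haxell, \emph{On the strong chromatic number}, Combin. Probab. Comput. \textbf{13} (2004), 857--865.
\bibitem{HKS} J.~Hladk\'y, D.~Kr\'al' and U.~Schauz, \emph{Brooks' theorem via the Alon--Tarsi theorem}, Discrete Math. \textbf{310} (2010), 3426--3428.
\bibitem{KP} R.\,N.~Karasev and F.\,V.~Petrov, \emph{Partitions of nonzero elements of a finite field into pairs}, Israel J. Math. \textbf{192} (2012), 143--156.
\bibitem{KR} H.\,A.~Kierstead and L.~Rabern, \emph{Improved lower bounds on the number of edges in list critical and online list critical graphs}, arXiv preprint, 2014.
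\bibitem{lawrence} J.~Lawrence, \emph{Covering the vertex set of a graph with subgraphs of smaller degree}, Discrete Math. \textbf{21} (1978), 61--68.
\bibitem{lovasz} L.~Lov\'asz, \emph{On decomposition of graphs}, Studia Sci. Math. Hungar. \textbf{1} (1966), 237--238.
\bibitem{MR} M.~Molloy and B.~Reed, \emph{Graph Colouring and the Probabilistic Method}, Springer, 2002.
\bibitem{AKS} OpenAI, \emph{Correspondence coloring graphs with a forbidden clique}, preprint, 2026, \url{github.com/openai/math}.
\bibitem{reed} B.~Reed, \emph{$\omega$, $\Delta$, and $\chi$}, J. Graph Theory \textbf{27} (1998), 177--212.
\bibitem{schauz} U.~Schauz, \emph{Flexible color lists in Alon and Tarsi's theorem, and time scheduling with unreliable participants}, Electron. J. Combin. \textbf{17} (2010), R13.
\bibitem{ZZZ} H.~Zhou, J.~Zhu and X.~Zhu, \emph{Arc-weighted acyclic orientation of graphs}, arXiv:2308.15853.
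\end{thebibliography}
\end{document}
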